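\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Finite Group Quotients of Formal Schemes and Adic Spaces]{A Short Construction of Finite Group Quotients of Formal Schemes and Adic Spaces}
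\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one elementary proof of Zavyalov's three existence theorems for quotients by a finite group: for flat schemes locally of finite type over a valuation ring, for admissible formal schemes, and for adic spaces locally topologically of finite type over a locally strongly noetherian analytic base. The main tools are division by monic polynomials and Gauss's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let a finite group $G$ act on a scheme, a formal scheme or an adic space $X$. The orbit space and the invariant functions form a ringed space $X/G$, and one wants $X/G$ to be an object of the same kind as $X$, with the same finiteness properties. Zavyalov \cite[Theorems 1.3.1--1.3.3]{Zav} proved this in three settings whose rings of integral functions are usually not noetherian. This paper gives a shorter proof, which covers the three settings together and keeps all the conclusions.\smallskip

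Two observations let us merge the settings. A scheme is a $\varpi$-adic formal scheme with $\varpi=0$, and a point of a formal scheme can be viewed as a trivial valuation. The proof then rests on two products over $G$.

\subsubsection{Finiteness}
Let $A$ be topologically generated over a base ring $R$ by $a_1,\dots,a_n$. The coefficients of the polynomials $\prod_g(T-g(a_i))$ define a map from a restricted power series ring $C$ over $R$ to $A^G$. Dividing by these monic polynomials shows that $A$ is finite over $C$, and in the adic case also that $A^+$ is integral over $C^+$. It remains to see that the submodule $A^G\subset A$ is finite over $C$. In the adic case $C$ is noetherian. Over a valuation ring we need the finiteness of saturated submodules, which we prove directly.

\subsubsection{Orbits}
We encode a rational subset $\{|t_i|\le |t_0|\}$ by the linear form $h=\sum t_iT_i$. A point lies in the subset exactly when $T_0$ survives in the reduction of $h$ at that point. By Gauss's lemma, a union of rational subsets is therefore described by the product of their linear forms. We use this twice. Applied to $\prod_g g(h)$, it shows that $G$-stable open sets are defined by invariant functions, and this identifies the orbit space. Combined with prime avoidance, it produces $G$-stable affinoid neighborhoods.

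\subsection{Comparison with \cite{Zav}}
The proofs in \cite{Zav} are the closest earlier work, and we know of no other proof in the same generality. We keep their plan, which goes back to \cite[Exp.~V, \S1]{SGA1}: form the ringed space, identify it in the affine case, and glue. The main steps change as follows.

\begin{enumerate}
\item Finiteness of invariants is deduced in \cite{Zav} from three versions of the Artin--Tate lemma (Lemmas 2.2.3, 3.2.5 and 4.2.4 there). The analytic version requires a careful choice of rings of definition. Proposition~\ref{prop:finite} replaces all three by one computation.
\item Over a valuation ring, \cite{Zav} quotes finiteness theorems of Raynaud--Gruson type and the flatness of completed localization. We prove the one finiteness statement that we need (Lemma~\ref{lemma:saturated}), and we use flatness only modulo powers of $\varpi$.
\item The adic orbit space is identified in \cite[Theorem 4.2.6]{Zav} using decomposition groups, conjugacy of extensions of valuations, and closedness of finite morphisms. Proposition~\ref{prop:orbits} needs none of these.
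\item Stable affinoid neighborhoods are built in \cite[\S4.3]{Zav} from the description of $\Spa(A,A^+)$ as a limit of special fibers of projective modifications, together with a theory of closed immersions and separated morphisms \cite[\S\S B.6--B.7]{Zav}. We write down a rational subset instead (Lemma~\ref{lemma:avoid}).
\end{enumerate}

Several ingredients are borrowed. The use of the coefficients of $\prod_g(T-g(a_i))$ is Noether's \cite{Noe}. Lemma~\ref{lemma:saturated} is a known result; see \cite{Nag,RG} for polynomials and \cite{BL,FK} for restricted power series. Its proof below combines the graded argument of \cite[Tag 053E]{Stacks}, the lifting of Gr\"obner bases as in \cite{CVV}, and a reduction to rank one in the spirit of \cite[Ch.~0, \S9.2]{FK}. Lemma~\ref{lemma:union} is a variant of the classical refinement of a covering by products of its defining functions \cite[\S8.2.2]{BGR}. Prime avoidance is also what underlies \cite[II, 4.5.4]{EGA}, which \cite{Zav} applies on a projective modification. The adic half of Lemma~\ref{lemma:base-change} follows \cite{Zav}. Our contribution is the argument of Section~\ref{section:orbits} and the arrangement of these ingredients into a single proof.\smallskip

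Quotients of rigid spaces over a field were treated earlier in \cite[\S6.3.3]{BGR} and \cite[Corollary 6.26]{CHJ}; see also \cite[\S5.1]{HJ}. Hansen \cite{Han} identified the orbit space of a general Tate affinoid, and constructed quotients when $\#G$ is invertible and for perfectoid spaces. Fu and Sun \cite{FS} showed that, without a finiteness assumption, the quotient of a sousperfectoid affinoid need not be an adic space.

\subsection{Our results}
The following statement contains \cite[Theorems 1.3.1, 1.3.2 and 1.3.3]{Zav}.

\begin{thm}\label{thm:intro}(Theorem~\ref{thm:main})
Let $X\to S$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item a flat scheme, locally of finite type over $S=\Spec k^+$, where $k^+$ is any valuation ring;
\item an admissible formal scheme over $S=\Spf k^+$, where $k^+$ is a complete microbial valuation ring;
\item an adic space, locally topologically of finite type over a locally strongly noetherian analytic adic space $S$.
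\end{enumerate}
Let a finite group $G$ act on $X$ over $S$, and assume that every orbit lies in an affine (in case (c), affinoid) open subset. Then $X/G\to S$ is again of type (a), (b) or (c) respectively, and $\pi\colon X\to X/G$ has the following properties.
\begin{enumerate}
\item It is universal among $G$-invariant $S$-morphisms to locally ringed spaces in case (a), to topologically locally ringed spaces in case (b), and to topologically locally $v$-ringed spaces in case (c).
\item It is finite, surjective and closed. It is finitely presented in case (a) and topologically finitely presented in case (b).
\item Its fibers are the $G$-orbits.
\item The map $(X\times_{X/G}Z)/G\to Z$ is an isomorphism for every flat morphism $Z\to X/G$ of schemes in case (a), of $\varpi$-adic formal $k^+$-schemes in case (b), and of locally strongly noetherian analytic adic spaces in case (c).
\end{enumerate}
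\end{thm}

In case (b), $\varpi$ is a pseudo-uniformizer, and part (4) is slightly more general than in \cite{Zav} because $Z$ need not be topologically of finite type. The method also answers a question from \cite[\S1.1.1]{Zav} about non-flat algebras (Remark~\ref{rmk:fp}). We do not revisit the comparison theorems of \cite{Zav} or its extension to adhesive bases.\smallskip

Apart from textbook commutative algebra, the proof uses only the foundational facts listed in Appendix~\ref{appendix}. None of them involves a group action.

\section{Rings of Invariants}\label{section:invariants}

In this section we fix a common language for the three cases and show that the ring of invariants is topologically of finite type.

\subsection{The Setup}
Complete always means separated and complete.

\begin{setup}\label{setup}
We work in one of two situations.
\begin{enumerate}
\item[(F)] $k^+$ is a valuation ring with maximal ideal $\m$, it is $\varpi$-adically complete for a given $\varpi\in\m$, and $S=\Spf k^+$. A \emph{space} is a $\varpi$-adic formal $k^+$-scheme. It is \emph{admissible} if it is $k^+$-flat and locally topologically of finite type.
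\item[(A)] $S$ is a locally strongly noetherian analytic adic space. A \emph{space} is a locally strongly noetherian analytic adic space over $S$. It is \emph{admissible} if it is locally topologically of finite type over $S$. The word \emph{affine} means affinoid.
\end{enumerate}
A morphism of spaces is \emph{flat} if its maps on local rings are flat.
\end{setup}

We allow $\varpi=0$ in (F). Then $k^+\langle T\rangle=k^+[T]$, spaces are schemes, and topologies on rings are to be ignored. This is case (a) of Theorem~\ref{thm:intro}. Case (b) is (F) with $\varpi\ne0$; there every nonzero element of $k^+$ divides a power of $\varpi$. Recall that a $k^+$-module is flat if and only if it is torsion free, and that finite torsion-free $k^+$-modules are free.\smallskip

We write an affine space as $\Sp(A,A^+)$ with $A$ complete. In (A) this means $\Spa(A,A^+)$. In (F) we put $A^+=A$ and $\Sp(A,A^+)=\Spf A$, and we regard a point $x$ as the trivial valuation whose support is the prime ideal $x$. So in both situations a point $x$ gives a valuation $|\cdot|_x$ on $A$.\smallskip

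A map of pairs $(R,R^+)\to(A,A^+)$ is \emph{topologically of finite type} if there is a continuous open surjection of $R$-algebras $R\langle T_1,\dots,T_n\rangle\to A$ that sends each $T_i$ into $A^+$ and makes $A^+$ integral over $R^+\langle T_1,\dots,T_n\rangle$. It is \emph{finite} if $A$ is finite over $R$ and $A^+$ is integral over $R^+$. In (F), openness and the conditions on $A^+$ are automatic.\smallskip

For a ring $A$ with a $G$-action and $a\in A$, put
\[
\chi_a(T)=\prod_{g\in G}\bigl(T-g(a)\bigr)\in A^G[T],\qquad
\delta(a)=\bigl(g(a)-a\bigr)_{g\in G}\in\prod_{g\in G}A .
\]
Since $\chi_a(a)=0$, the ring $A$ is integral over $A^G$. Since $A^G=\ker\delta$, taking invariants commutes with flat base change.

\subsection{Saturated Submodules}
This subsection concerns situation (F) only. A submodule $N\subset M$ is \emph{saturated} if $M/N$ is $k^+$-torsion free.

\begin{lemma}\label{lemma:saturated}
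Let $P=k^+\langle T_1,\dots,T_n\rangle$. Every saturated $P$-submodule $N$ of a finite $P$-module $M$ is finite.
\end{lemma}

\begin{proof}
Taking preimages under a surjection $P^r\to M$, we may assume that $M=P^r$. Put $\kappa=k^+/\m$.\smallskip

{\it Step 1. The case $\varpi=0$}: Let $\wt M=k^+[T_0,\dots,T_n]^r$, graded by degree. Let $\wt N_d\subset\wt M_d$ consist of the elements whose value at $T_0=1$ lies in $N$. Then $\wt N=\bigoplus_d\wt N_d$ is a graded submodule of $\wt M$ that maps onto $N$. Each $\wt M_d/\wt N_d$ is finite and torsion free over $k^+$, hence free. So $\wt N_d$ is a direct summand of $\wt M_d$. In particular it is finite over $k^+$, and $\wt N/\m\wt N$ embeds in $\kappa[T_0,\dots,T_n]^r$. By Hilbert's basis theorem, $\wt N/\m\wt N$ has finitely many homogeneous generators. Their homogeneous lifts generate $\wt N$, by Nakayama's lemma in each degree. Hence $N$ is finite.\smallskip

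{\it Step 2. The case $\varpi\neq0$ and $\sqrt{(\varpi)}=\m$}: Fix a monomial order on $M/\m M=\kappa[T_1,\dots,T_n]^r$. Choose $f_1,\dots,f_s\in N$ whose reductions form a Gr\"obner basis of the image $\ov N$ of $N$, with leading monomials $\mu_1,\dots,\mu_s$. Thus the leading monomial of each nonzero element of $\ov N$ is divisible by some $\mu_i$. Scale $f_i$ by a unit so that its coefficient at $\mu_i$ is $1$. Let $E\subset M$ be the $k^+$-module of series that involve no multiple of any $\mu_i$.

The coefficients of $f_i$ at monomials larger than $\mu_i$ lie in $\m$, and almost all are divisible by $\varpi$. So these coefficients, for all $i$, generate together with $\varpi$ a principal ideal $(\lambda)\subset\m$. The $\lambda$-adic and $\varpi$-adic topologies agree. Modulo $\lambda$, each $f_i$ is a vector of polynomials with leading term $\mu_i$, so the division algorithm gives $M=\sum_iPf_i+E+\lambda M$. Iterating, and using that $P$ and $E$ are complete, we get
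\[
M=\sum_iPf_i+E .
\]
It now suffices to show that $N\cap E=0$. Suppose that $f\in N\cap E$ is nonzero, and divide it by a coefficient of largest value. The result lies in $E$, and it lies in $N$ because $N$ is saturated. Its reduction is a nonzero element of $\ov N$ whose leading monomial is divisible by no $\mu_i$. This is a contradiction.\smallskip

{\it Step 3. The general case with $\varpi\ne0$}: Let $\p$ be the prime ideal $\sqrt{(\varpi)}$ of $k^+$. Every element of $k^+\setminus\p$ divides every element of $\p$, so $\varpi k^+_\p\subset k^+$. It follows that $k^+_\p$ is $\varpi$-adically complete and that $P_\p=k^+_\p\langle T_1,\dots,T_n\rangle$. By Step 2, $N_\p$ is finite over $P_\p$. Since $M/N$ is flat, $N/\p N$ is a saturated submodule of $(k^+/\p)[T_1,\dots,T_n]^r$, so it is finite by Step 1.

We can therefore choose a finite submodule $N'\subset N$ such that $Q=N/N'$ satisfies $Q_\p=0$ and $Q=\p Q$. Each element of $Q$ is killed by an element of $k^+\setminus\p$, and hence by $\p$. Thus $Q=\p Q=0$.
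\end{proof}

\subsection{Finiteness of Invariants}
In (F) we put $R=R^+=k^+$. In (A) we assume in this subsection that $S=\Spa(R,R^+)$ for a complete strongly noetherian Tate ring $R$, and we let $\varpi\in R$ be a pseudo-uniformizer.

\begin{prop}\label{prop:finite}
Let $G$ act over $S$ on an affine admissible space $X=\Sp(A,A^+)$. Give $B=A^G$ the subspace topology and put $B^+=(A^+)^G$. Then $Y=\Sp(B,B^+)$ is an admissible space and $X\to Y$ is finite. In (F), the map $X\to Y$ is also topologically finitely presented.
\end{prop}

\begin{proof}
{\it Step 0. The topology of $B$}: The subring $B$ is closed in $A$, so it is complete. In (F), $A$ is torsion free, so $\varpi^jA\cap B=\varpi^jB$ and the topology of $B$ is $\varpi$-adic. In (A), choose a ring of definition $A_0\subset A$ containing $\varpi$. As $\varpi$ is a unit of $B$, we have $\varpi^jA_0\cap B=\varpi^j(A_0\cap B)$. So $B$ is a Tate ring, and $B^+=A^+\cap B$ is open, integrally closed in $B$, and consists of power-bounded elements.\smallskip

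{\it Step 1. $A$ is finite over a ring of invariant parameters}: By \ref{F1} and \ref{A4}, there are $a_1,\dots,a_n\in A^+$ such that $T_i\mapsto a_i$ defines a surjection $R\langle T\rangle\to A$ making $A^+$ integral over $R^+\langle T\rangle$. Let $b=(b_1,\dots,b_m)$ list the non-leading coefficients of $\chi_{a_1},\dots,\chi_{a_n}$. They lie in $B^+$, so $T'_j\mapsto b_j$ defines a map
\[
(C,C^+)\coloneqq\bigl(R\langle T'_1,\dots,T'_m\rangle,\ R^+\langle T'_1,\dots,T'_m\rangle\bigr)\longrightarrow(B,B^+).
\]
The monic equations $\chi_{a_i}(a_i)=0$ let us write every monomial in the $a_i$ as
\[
a^\nu=\sum_\mu q_{\nu\mu}(b)\,a^\mu,\qquad q_{\nu\mu}\in\Z[T'],
\]
where $\mu$ runs over the finite set $\{0,\dots,\#G-1\}^n$. For $\sum_\nu r_\nu T^\nu\in R\langle T\rangle$ we obtain
\[
\sum_\nu r_\nu a^\nu=\sum_\mu c_\mu(b)\,a^\mu,\qquad c_\mu=\sum_\nu r_\nu q_{\nu\mu}\in C .
\]
The series $c_\mu$ converges because $r_\nu\to0$ and the $q_{\nu\mu}$ have integer coefficients. Hence $A$ is finite over $C$. If all $r_\nu$ lie in $R^+$, then $c_\mu\in C^+$. Each $a_i$ is integral over $C^+$, so the image of $R^+\langle T\rangle$ is integral over $C^+$, and therefore so is $A^+$. In particular, $(B,B^+)\to(A,A^+)$ is finite.\smallskip

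{\it Step 2. $B$ is topologically of finite type}: The $C$-submodule $B\subset A$ is finite. In (A) this holds because $C$ is noetherian. In (F) it follows from Lemma~\ref{lemma:saturated}, because $\delta$ embeds $A/B$ in the torsion-free module $\prod_GA$.

Choose generators of the $C$-module $B$ that lie in $B^+$; in (A) this is achieved by scaling by a power of $\varpi$. They define a continuous surjection $R\langle T',T''\rangle\to B$. In (A) it is open by \ref{A2}, and $B^+\subset A^+$ is integral over $C^+$, so $Y$ is an admissible space by \ref{A3}. In (F), $B$ is torsion free, so $Y$ is admissible by \ref{F1}.

Finally, in (F) the kernel of the surjection $B\langle T\rangle\to A$ is saturated, and $B\langle T\rangle$ is a quotient of $k^+\langle T,T',T''\rangle$. So this kernel is finitely generated by Lemma~\ref{lemma:saturated}.
\end{proof}

\begin{rmk}\label{rmk:fp}
Let $A$ be a finitely presented algebra, not necessarily flat, over a valuation ring $k^+$, with a $k^+$-action of $G$. Then $A^G$ is finitely presented over $k^+$. Indeed, the computation in Step 1 does not use flatness, and it makes $A$ finite over $C=k^+[T']$. So $A$ is a finitely presented $C$-module \cite[IV, 1.4.7]{EGA}. The kernel of any linear map $C^r\to C$ is saturated, so $C$ is coherent by Lemma~\ref{lemma:saturated}. Hence $A^G=\ker\delta$ is a finitely presented $C$-module, and thus a finitely presented $C$-algebra. This remark is not used below.
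\end{rmk}

\section{Rational Subsets and Orbits}\label{section:orbits}

We now identify the orbit space of an affine space and construct stable affine neighborhoods. No finiteness assumption plays a role in this section.

\subsection{Unions of Rational Subsets}
Let $X=\Sp(A,A^+)$ be an affine space. For a finite family $t=(t_i)$ in $A$ with no common zero on $X$, put
\[
X(t/t_i)=\{x\in X : |t_j|_x\le|t_i|_x\text{ for all }j\}.
\]
We call these sets \emph{rational}. In (F), $X(t/t_i)$ is the principal open set $D(t_i)$, and every principal open set arises in this way. In (A) these are Huber's rational subsets, by \ref{A1}. In both situations, rational subsets are affine and form a basis of $X$ that is closed under finite intersections. The definition shows that their preimages under morphisms of affine spaces are rational.\smallskip

Let $h$ be a polynomial over $A$ whose coefficients do not all vanish at $x$. Evaluate the coefficients at $x$, divide by one of largest value, and reduce modulo the maximal ideal of the valuation ring of $x$. This gives a nonzero polynomial $\ov h_x$ over a field, well defined up to a scalar. A monomial occurs in $\ov h_x$ exactly when its coefficient in $h$ has largest value at $x$. By Gauss's lemma, $\ov{(hh')}_x=\ov h_x\,\ov{h'}_x$ up to a nonzero scalar.

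\begin{lemma}\label{lemma:union}
Let $U_j=X(t_j/t_{j0})$, for $1\le j\le s$, be rational subsets given by families $t_j=(t_{j0},t_{j1},\dots)$. Put $h_j=\sum_it_{ji}T_i$ and write $\prod_jh_j=\sum_\nu c_\nu T^\nu$. Then the family $c=(c_\nu)$ has no common zero on $X$, and
\[
U_1\cup\dots\cup U_s=\bigcup_{\nu_0>0}X(c/c_\nu),
\]
where $\nu_0$ denotes the exponent of $T_0$ in $T^\nu$.
\end{lemma}

\begin{proof}
A point $x$ lies in $U_j$ exactly when the reduction of $h_j$ at $x$ involves $T_0$. A product of nonzero polynomials over a field is nonzero, and it involves $T_0$ exactly when one of its factors does.
\end{proof}

\subsection{The Orbit Space}

\begin{prop}\label{prop:orbits}
Let $G$ act on an affine space $X=\Sp(A,A^+)$. Let $p\colon X\to Y=\Sp(B,B^+)$ be a morphism of affine spaces that identifies $(B,B^+)$ with $(A^G,(A^+)^G)$. In (A), assume that $B$ is Tate. Then $p$ induces a homeomorphism $|X|/G\to|Y|$.
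\end{prop}

\begin{proof}
{\it Step 1. $p$ is surjective}: Let $y\in Y$. Since $A$ is integral over $B$, some prime $\q$ of $A$ lies over the support of $y$. In (F), $\q$ contains $\varpi$ and is the required point. In (A), extend $y$ to a valuation $x$ of the algebraic extension $\Frac(A/\q)$. It is at most $1$ on $A^+$, because $A^+$ is integral over $B^+$. Let $\varpi\in B$ be a pseudo-uniformizer. The value group of $x$ is torsion over that of $y$, so every nonzero value of $x$ exceeds some $|\varpi|_x^j$. As $|\cdot|_x\le|\varpi|_x^j$ on the open subgroup $\varpi^jA^+$, the valuation $x$ is continuous. Thus $x\in X$.\smallskip

{\it Step 2. Every $G$-stable open subset of $X$ is the preimage of an open subset of $Y$}: It suffices to treat the union of the translates of a rational subset $U=X(t/t_0)$. Put $h=\sum_it_iT_i$. The translates of $U$ correspond to the linear forms $g(h)$, and the coefficients $c_\nu$ of $\prod_gg(h)$ lie in $B$. They have no common zero on $X$, and hence none on $Y$ by Step 1. Lemma~\ref{lemma:union} gives
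\[
\bigcup_{g\in G}g(U)=p^{-1}\Bigl(\bigcup_{\nu_0>0}Y(c/c_\nu)\Bigr).
\]

{\it Step 3. The fibers of $p$ are the orbits}: The map $p$ is constant on orbits. Conversely, suppose that $p(x)=p(x')$. By Step 2, $x$ and $x'$ lie in the same $G$-stable open sets, so their orbits have the same closure. After replacing $x$ by a translate, we have
\[
\ov{\{x'\}}\subset\ov{\{x\}}\subset g\bigl(\ov{\{x'\}}\bigr)
\]
for some $g\in G$. Since $g$ has finite order, both inclusions are equalities. The space $X$ is $T_0$, so $x=x'$.\smallskip

By Steps 1 and 3, $|X|/G\to|Y|$ is a continuous bijection. By Step 2 it is open.
\end{proof}

\subsection{Stable Affine Neighborhoods}

\begin{lemma}\label{lemma:avoid}
Let $X$ be an affine space, $W\subset X$ an open subset, and $\Sigma\subset W$ a nonempty finite set. Then there is a rational subset $U$ of $X$ with $\Sigma\subset U\subset W$.
\end{lemma}

\begin{proof}
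Cover $\Sigma$ by rational subsets $U_1,\dots,U_s\subset W$, and let $c=(c_\nu)$ be as in Lemma~\ref{lemma:union}. Consider the graded ring $\Z[\xi]$ with one variable $\xi_\nu$ of degree $1$ for each $c_\nu$, and its ideal $I=(\xi_\nu:\nu_0>0)$.

For $x\in X$, let $\q_x\subset\Z[\xi]$ be the homogeneous prime ideal generated by the forms that vanish on the coefficient vector of the reduction of $\prod_jh_j$ at $x$. For a form $H$ of degree $d$, we have
\[
H\notin\q_x\iff|H(c)|_x\ge\max_\nu|c_\nu|_x^d .
\]
So Lemma~\ref{lemma:union} says that $x\in\bigcup_jU_j$ if and only if $I\not\subset\q_x$. In particular, $I\not\subset\q_x$ for all $x\in\Sigma$. By homogeneous prime avoidance \cite[Tag 00JS]{Stacks}, some form $H\in I$ of degree $d>0$ lies outside $\q_x$ for all $x\in\Sigma$. Put
\[
U=\{x: H\notin\q_x\}=\{x:|c_\nu^d|_x\le|H(c)|_x\text{ for all }\nu\}.
\]
This set is rational because the $c_\nu^d$ have no common zero. It contains $\Sigma$, and it lies in $\bigcup_jU_j\subset W$ because $H\in I$.
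\end{proof}

\begin{cor}\label{cor:stable}
Let $G$ act on a space $X$, and let $\Sigma$ be an orbit contained in an affine open subset $V$. Then every open neighborhood $W$ of $\Sigma$ contains a $G$-stable affine open neighborhood of $\Sigma$.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:avoid}, there is a rational subset $U$ of $V$ with $\Sigma\subset U\subset W\cap\bigcap_gg(V)$. For each $g$, the set $U\cap g(U)$ is the preimage of the rational subset $g(U)\subset g(V)$ under the inclusion $U\to g(V)$ of affine spaces. So it is rational in $U$. Hence $\bigcap_gg(U)$ is rational in $U$. It is affine and $G$-stable, and it contains $\Sigma$.
\end{proof}

\section{Quotients of Formal Schemes and Adic Spaces}\label{section:quotients}

It remains to compute the structure sheaf of the quotient and to glue. Since open immersions are flat, the computation of the sheaf is a special case of flat base change, and we prove the two together.

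\subsection{The Candidate Space $X/G$}

\begin{defn}
Let $G$ act on a space $X$ over $S$. The \emph{geometric quotient} $X/G$ is the orbit space $|X|/G$, with projection $\pi\colon|X|\to|X|/G$, equipped with the sheaf $(\pi_*\cO_X)^G$ in the subspace topology. In (A), the stalk at $\pi(x)$ carries the valuation pulled back from $\cO_{X,x}$.
\end{defn}

A $G$-invariant morphism from $X$ to a topologically ringed space factors uniquely through $X/G$. If $U\subset X$ is open and $G$-stable, then $U/G$ is an open subspace of $X/G$ with preimage $U$.

\subsection{Affine Case}
Throughout this subsection, $X=\Sp(A,A^+)\to Y=\Sp(B,B^+)$ is as in Proposition~\ref{prop:finite}.

\begin{lemma}\label{lemma:base-change}
Let $Z=\Sp(B',B'^+)\to Y$ be a flat morphism of affine spaces, with $B'$ strongly noetherian in (A). Write $X\times_YZ=\Sp(A',A'^+)$. Then $(B',B'^+)\to(A'^G,(A'^+)^G)$ is a topological isomorphism.
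\end{lemma}

\begin{proof}
{\it Situation (A)}: By \ref{A2}, $A'=A\otimes_BB'$ and $A'^+$ is integral over $B'^+$. The map $B\to B'$ is flat by Lemma~\ref{lemma:flat}. So $B'\to A'^G$ is a continuous bijection of complete Tate rings, and it is a homeomorphism by \ref{A2}. As $B'^+$ is integrally closed in $B'$, it equals $(A'^+)^G$.\smallskip

{\it Situation (F)}: If $\varpi=0$, then $B\to B'$ is flat and $A'=A\otimes_BB'$, and the claim follows. Assume that $\varpi\ne0$, and write $M_j=M/\varpi^jM$ for any module $M$.

Let $Q\subset\prod_GA$ consist of the elements that some power of $\varpi$ multiplies into $\delta(A)$. This $B$-submodule is saturated, so it is finite by Lemma~\ref{lemma:saturated} and Proposition~\ref{prop:finite}. Hence $\varpi^eQ\subset\delta(A)$ for some $e$. If $a\in A$ is invariant modulo $\varpi^{j+e}$, then
\[
\delta(a)\in\varpi^{j+e}Q\subset\varpi^j\delta(A),
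\]
so $a\in B+\varpi^jA$. Thus, for all $j\geq1$,
\begin{equation}\label{eqn:approx}
B_j\to A_j\text{ is injective, and its image contains that of }(A_{j+e})^G\to A_j .
\end{equation}
The map $B_{j+e}\to B'_{j+e}$ is flat by \ref{F2}. Tensoring along it preserves invariants, injections and images, so \eqref{eqn:approx} also holds for $B'\to A'$. An element of $A'^G$ therefore reduces into $B'_j\subset A'_j$ for every $j$, and so it lies in $B'=\varprojlim B'_j$. Injectivity of the maps $B'_j\to A'_j$ shows that $B'\to A'$ is a topological embedding.
\end{proof}

\begin{prop}\label{prop:affine}
For every flat morphism of spaces $Z\to Y$, the map $(X\times_YZ)/G\to Z$ is an isomorphism. In particular, $X/G\simeq Y$.
\end{prop}

\begin{proof}
The claim is local on $Z$, so we may assume that $Z$ is as in Lemma~\ref{lemma:base-change}. That lemma and Proposition~\ref{prop:orbits} show that the map is a homeomorphism. Every rational subset of $Z$ again satisfies the hypotheses of Lemma~\ref{lemma:base-change}. So the map on sheaves of topological rings is an isomorphism on a basis, and hence an isomorphism. In (A) it respects valuations, because $X\times_YZ\to Z$ does.
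\end{proof}

\subsection{General Case}

\begin{thm}\label{thm:main}
In Set-up~\ref{setup}, let a finite group $G$ act over $S$ on an admissible space $X$, and assume that every orbit lies in an affine open subset. Then $X/G$ is an admissible space, and $\pi\colon X\to X/G$ has properties (1)--(4) of Theorem~\ref{thm:intro}.
\end{thm}

\begin{proof}
{\it Step 1. $X/G$ is admissible, and (2)--(4) hold}: Each orbit maps to a single point of $S$. By Corollary~\ref{cor:stable}, $X$ is therefore covered by $G$-stable affine open subsets $U$ such that, in (A), each $U$ maps into a strongly noetherian Tate affinoid open subset of $S$. The open subspaces $U/G$ cover $X/G$. By Propositions~\ref{prop:finite} and~\ref{prop:affine}, each $U/G$ is an admissible affine space, and $U\to U/G$ is a finite morphism of spaces, topologically finitely presented in (F). The same then holds for $X/G$ and $\pi$, apart from affineness of $X/G$.

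By construction, $\pi$ is surjective and its fibers are the orbits. It is closed because $\pi^{-1}(\pi(D))=\bigcup_gg(D)$ is closed whenever $D\subset X$ is closed. Property (4) is local on $X/G$, so it follows from Proposition~\ref{prop:affine}.\smallskip

{\it Step 2. Universality}: Let $f\colon X\to X'$ be a $G$-invariant morphism as in (1). It factors uniquely through $X/G$ as a morphism of (topologically) ringed spaces, and by uniqueness this factorization is over $S$. For $x\in X$, consider
\[
\cO_{X',f(x)}\longrightarrow\cO_{X/G,\pi(x)}\longrightarrow\cO_{X,x}.
\]
The second map and the composite are local, and in (A) they respect valuations. So the first map has the same properties.
\end{proof}

\appendix

\section{Foundational Facts}\label{appendix}

We list here what the proof takes from the general theory of formal schemes and adic spaces.

\subsection{Formal Schemes}
In situation (F) we use two elementary facts.

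\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An affine space $\Spf A$ is admissible if and only if $A$ is a torsion-free quotient of some $k^+\langle T_1,\dots,T_n\rangle$. Indeed, topological finite type can be tested modulo $\varpi$, and torsion-freeness passes to the completed localizations of $A$.
\item\label{F2} If $\Spf B'\to\Spf B$ is flat, then $B/\varpi^j\to B'/\varpi^j$ is flat for all $j\ge1$. Indeed, the local rings of $\Spec B/\varpi^j$ are those of $\Spf B$ taken modulo $\varpi^j$, and likewise for $B'$.
\end{enumerate}

\subsection{Adic Spaces}
All Huber pairs below are complete. A Tate ring $R$ is \emph{strongly noetherian} if $R\langle T_1,\dots,T_n\rangle$ is noetherian for all $n$.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The space $\Spa(A,A^+)$ is spectral, and Huber's rational subsets form a basis closed under finite intersections \cite[Theorem 3.5]{H0}. They are affinoid, and every maximal ideal of $A$ is the support of a point \cite[Lemmas 1.4 and 1.5]{H1}. Consequently, if all points are analytic, a finite family generates an open ideal if and only if it has no common zero.
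\item\label{A2} A continuous surjection of complete Tate rings is open, and a finite module over a noetherian complete Tate ring is complete in its natural topology \cite[Lemma 2.4]{H1}. Consequently, let $(B,B^+)\to(A,A^+)$ be finite and $(B,B^+)\to(B',B'^+)$ arbitrary, with $B$ and $B'$ strongly noetherian Tate. Then the fiber product of the adic spectra is $\Spa(A\otimes_BB',A'^+)$, where $A'^+$ is the integral closure of $B'^+$; see \cite[\S1.4]{H3}.
\item\label{A3} A pair topologically of finite type over a strongly noetherian Tate pair is strongly noetherian \cite[Corollary 3.4]{H1}. A strongly noetherian Tate pair is sheafy, and its rational localizations are flat \cite[Theorem 2.2 and (II.1)(iv), p.~530]{H1}.
\item\label{A4} Let $\Spa(A,A^+)\to\Spa(R,R^+)$ be a morphism of adic spaces, locally topologically of finite type, with $R$ strongly noetherian Tate. Then $(R,R^+)\to(A,A^+)$ is topologically of finite type. This is \cite[Satz 3.3.23]{H2}, together with \cite[Corollary 1.4.19]{Ked} for the strong noetherianness of $A$; we take these two references from \cite[\S B.2]{Zav}.
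\end{enumerate}

We also need the following standard consequence, which we prove as in \cite[\S B.4]{Zav}.

\begin{lemma}\label{lemma:flat}
Let $Z=\Spa(B',B'^+)\to Y=\Spa(B,B^+)$ be flat, with $B$ and $B'$ strongly noetherian Tate. Then $B\to B'$ is flat.
\end{lemma}

\begin{proof}
Let $\mathfrak n\subset B'$ be a maximal ideal. By \ref{A1} it is the support of a point $z$; let $y\in Y$ be the image of $z$. Stalks are filtered colimits of rational localizations, so $B\to\cO_{Y,y}$ and $B'\to\cO_{Z,z}$ are flat by \ref{A3}. The map $B'_{\mathfrak n}\to\cO_{Z,z}$ is flat and local, hence faithfully flat. Since $B\to\cO_{Y,y}\to\cO_{Z,z}$ is flat, so is $B\to B'_{\mathfrak n}$. This holds for every $\mathfrak n$.
\end{proof}

\end{document}
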